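\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newtheorem{rem}{Remark}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Lg}{\mathcal{L}_{\gamma}}
\newcommand{\Sg}{\mathcal{S}_{\gamma}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the exact asymptotics for the stationary sojourn
time in a tandem of queues with light-tailed service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
Foss found the exact tail asymptotics of the stationary sojourn time in a
tandem of two single-server queues in the ``intermediate'' light-tailed
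case. We derive his theorem directly from the definition of the class
$\Sg$. The service times are truncated at a fixed level, after which one
union bound gives the exact constant. No majorising queue, theorem on the
supremum of a random walk, or closure property of $\Sg$ is needed, and the
argument works for any number of queues. We also correct the range of
summation in the ``single big jump'' part of the theorem.
\end{quotation}

{\bf Keywords:} tandem of queues, sojourn time, exact asymptotics,
single big jump, truncation, class $\Sg$.

\section{Introduction and main results}

Customers pass through two single-server queues in series,
$GI/GI/1\to/GI/1$, and are served at each in order of arrival. Denote the
inter-arrival times by $\tau_n$, and the service time of customer $n$ at
queue $i$ by $\sigma_n^{(i)}$. All these variables are non-negative and
independent. The $\tau_n$ have a common distribution, and the
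$\sigma_n^{(i)}$ have distribution function $G^{(i)}$. If
$\max_i\E\sigma_0^{(i)}<\E\tau_0$, the stationary sojourn time is given by
(see \cite{Foss})
\begin{equation}\label{Z}
Z=\sup_{0\le n\le m<\infty}S_{n,m},\qquad
S_{n,m}=\sum_{j=n}^{m}\sigma_{-j}^{(1)}+\sum_{j=0}^{n}\sigma_{-j}^{(2)}
-\sum_{j=1}^{m}\tau_{-j}.
\end{equation}

Put $\phi_{(i)}(\lambda)=\E e^{\lambda\sigma_0^{(i)}}$,
$\phi_\tau(\lambda)=\E e^{\lambda\tau_0}$ and
$R_i(\lambda)=\phi_{(i)}(\lambda)\phi_\tau(-\lambda)$. We work in the
light-tailed setting, where
$$
\gamma=\min_{i=1,2}\,\sup\{\lambda:\ R_i(\lambda)\le1\}\in(0,\infty).
$$
For a constant $d\ge0$, we write $f(x)\sim d\,g(x)$ if $f(x)/g(x)\to d$ as
$x\to\infty$; the value $d=0$ is allowed. It is known that
$-\ln\Pr(Z>x)\sim\gamma x$, see \cite{Gan,Foss}. The exact asymptotics
were obtained by Foss \cite{Foss} in the case
\begin{equation}\label{R}
R=\max(R_1,R_2)<1,\qquad\text{where } R_i=R_i(\gamma).
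\end{equation}

To state the result, we recall two definitions. Let $F$ be a distribution
on the real line whose tail $\ov F=1-F$ is everywhere positive. Then
$F\in\Lg$ if $\ov F(x-y)\sim e^{\gamma y}\ov F(x)$ for every fixed $y$.
Since $\ov F$ is monotone, this holds locally uniformly in $y$, so there
are functions $h$ with
\begin{equation}\label{hx}
h(x)\uparrow\infty,\qquad h(x)=o(x),\qquad
\sup_{|y|\le h(x)}\left|\frac{\ov F(x-y)}{e^{\gamma y}\ov F(x)}-1\right|\to0 .
\end{equation}
Further, $F\in\Sg$ if $F\in\Lg$ and, for independent $X_1,X_2$ with
distribution $F$,
\begin{equation}\label{S}
\E e^{\gamma X_1}<\infty\qquad\text{and}\qquad
\Pr(X_1+X_2>x)\sim2\,\E e^{\gamma X_1}\,\ov F(x).
\end{equation}

We label the service times by \emph{sites} $v=(i,j)$, where $i=1,2$ and
$j\ge0$, and write $\sigma_v=\sigma_{-j}^{(i)}$ and $G_v=G^{(i)}$. The
$m+2$ sites whose service times enter $S_{n,m}$ form a \emph{path} $\pi$,
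and we put $S_\pi=S_{n,m}$. Thus $Z=\sup_\pi S_\pi$. Let
$$
Q_v=\sup_{\pi\ni v}\,(S_\pi-\sigma_v).
$$
Then $Q_v$ is independent of $\sigma_v$, and $\sigma_v+Q_v\le Z$.

\begin{theorem}\label{th}
Let \eqref{R} hold, and let $\ov{G^{(i)}}(x)\sim c^{(i)}\ov F(x)$, $i=1,2$,
where $F\in\Sg$ and $c^{(1)},c^{(2)}\ge0$. For $v=(i,j)$, put $c_v=c^{(i)}$
and $K_v=c_v\E e^{\gamma Q_v}$. Then $K=\sum_vK_v$ is finite and
\begin{equation}\label{tail}
\Pr(Z>x)\sim K\ov F(x).
\end{equation}
Moreover, if $h$ satisfies \eqref{hx}, then
\begin{equation}\label{one}
\Pr(Z>x,\ \sigma_v>x-h(x))\sim K_v\ov F(x)
\end{equation}
for every site $v$, and
\begin{equation}\label{sum}
\sum_{i=1}^2\sum_{j=0}^{N(x)}\Pr\bigl(Z>x,\ \sigma_{-j}^{(i)}>x-h(x)\bigr)
\sim K\ov F(x)
\end{equation}
for any integers $N(x)\to\infty$ such that $N(x)\ov F(x-h(x))\to0$.
\end{theorem}

\begin{rem}
This is Theorem 2 of \cite{Foss}, with one necessary correction. The sum
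in \eqref{sum} is printed there over all customers, although the proof
works with finite sums. When $K>0$, the sum over all customers is
infinite, and our conditions on $N(x)$ are exactly those under which
\eqref{sum} is true (Subsection~\ref{range}). One may sum over all
customers if $Z$ is replaced in each term by $\sigma_v+Q_v$; see
\eqref{Av}. In Subsection~\ref{const} we check that $K$ is the constant
of \cite{Foss} and recover the bounds given there.
\end{rem}

\begin{rem}
The proof in \cite{Foss} is the only earlier one that we know. Following
\cite{BF}, it groups the customers into batches and bounds $Z$ by means of
a single-server queue. It applies to this queue the theorem of Zachary and
Foss \cite{ZF} on the supremum of a random walk, and then traces the big
jump back to an individual service time through a chain of auxiliary
functions $h$. The theorem of \cite{ZF} rests in turn on a renewal
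construction, on convolution properties of $\Sg$ and on a Kesten-type
bound. We replace all of this by the union bound \eqref{union} and two
elementary inequalities, which are proved in full in
Subsection~\ref{props}.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The variables $Q_v$, the summation of
exponential moments over paths, and the separation of the paths through
$v$ from the others all appear in \cite{Foss}. Classifying a sum by the set
of its terms above a truncation level is the method used for subexponential
random walks by Denisov, Dieker and Shneer \cite{DDS}, who build on work of
Rozovskii. Our Property~\ref{many} adapts their Lemmas 2.3 and 2.4 to
$\Sg$. Property~\ref{potter} is Potter's bound \cite[Theorem 1.5.6]{BGT},
and we use it as in the usual proof of Breiman's lemma \cite{Br}. What we
add is the observation that, under \eqref{R}, a single truncation level
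serves all paths at once, and the resulting union bound is asymptotically
sharp.
\end{rem}

\begin{rem}
For $d$ queues in tandem, paths are indexed by
$0=n_{d+1}\le n_d\le\dots\le n_1$ and consist of the $n_1+d$ sites $(i,j)$
with $n_{i+1}\le j\le n_i$. Here
$S_\pi=\sum_{v\in\pi}\sigma_v-\sum_{j=1}^{n_1}\tau_{-j}$, so
$\E e^{\lambda S_\pi}=\prod_i\phi_{(i)}(\lambda)R_i(\lambda)^{n_i-n_{i+1}}$
and \eqref{mom} below remains true. The proof uses nothing else about the
shape of the paths. Hence Theorem~\ref{th} holds for every $d$, with the
same formula for $K$. Such an extension is mentioned without proof in
\cite{Foss}.
\end{rem}

Section 2 proves Theorem~\ref{th}. The Appendix contains the two
inequalities used in the proof, followed by comments on $K$ and $N(x)$.

\section{Proof}

The tail $\ov F$ is positive and non-increasing, and the ratios
$\ov{G^{(i)}}/\ov F$ have finite limits. So we may fix $C\ge1$ such that
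\begin{equation}\label{C}
\ov{G_v}(x)\le C\,\ov F(x)\qquad\text{for all sites $v$ and all real $x$.}
\end{equation}
By independence,
\begin{equation}\label{prod}
\E e^{\lambda S_{n,m}}=\phi_{(1)}(\lambda)\,\phi_{(2)}(\lambda)\,
R_1(\lambda)^{m-n}R_2(\lambda)^n .
\end{equation}
Also, $e^{\lambda Q_v}\le\sum_{\pi\ni v}e^{\lambda S_\pi}$ for $\lambda>0$.
There are $m+1$ paths of size $|\pi|=m+2$. Hence, if $\lambda>0$, $s\ge1$
and $s\max_iR_i(\lambda)<1$, then
\begin{equation}\label{mom}
\sum_\pi s^{|\pi|}\,\E e^{\lambda S_\pi}<\infty
\qquad\text{and}\qquad
\sum_v\E e^{\lambda Q_v}\le\sum_\pi|\pi|\,\E e^{\lambda S_\pi}<\infty .
\end{equation}
With $s=1$, this applies to $\lambda=\gamma$, and also to
$\lambda=\gamma/2$ because $R_i(\gamma/2)\le R_i^{1/2}$ by Jensen's
inequality. In particular, $K<\infty$ and every $Q_v$ is a.s.\ finite.

\subsection{Lower bound}

Take any $h=h(x)$ satisfying \eqref{hx} and consider the events
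$$
A_v=\{\sigma_v+Q_v>x,\ \sigma_v>x-h\}\subseteq\{Z>x\}.
$$
Conditioning on $Q_v$ gives
$$
\frac{\Pr(A_v)}{\ov F(x)}=\E\,\frac{\ov{G_v}(x-\min(Q_v,h))}{\ov F(x)} .
$$
The ratio under the expectation tends a.s.\ to $c_ve^{\gamma Q_v}$. For
large $x$, uniformly in $v$, it is at most a constant times
$e^{\gamma Q_v}+e^{\gamma Q_v/2}$. To see this, apply \eqref{C} and then
use \eqref{hx} if $Q_v\ge0$, or Property~\ref{potter} with
$\delta=\gamma/2$ if $Q_v<0$. By \eqref{mom} and dominated convergence,
\begin{equation}\label{Av}
\Pr(A_v)\sim K_v\ov F(x)\qquad\text{and}\qquad
\sum_v\Pr(A_v)\sim K\ov F(x).
\end{equation}

For $u\ne v$ we have $\Pr(A_u\cap A_v)\le C^2\ov F(x-h)^2=o(\ov F(x))$.
Indeed, by \eqref{hx} and Markov's inequality,
$$
\ov F(x-h)^2/\ov F(x)\sim e^{2\gamma h}\ov F(x)
\le e^{\gamma(2h-x)}\,\E e^{\gamma X_1}\to0 .
$$
So, for any finite set $D$ of sites, Bonferroni's inequality gives
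$\Pr(Z>x)\ge\sum_{v\in D}\Pr(A_v)-o(\ov F(x))$. Since $D$ is arbitrary,
\begin{equation}\label{low}
\liminf_{x\to\infty}\frac{\Pr(Z>x)}{\ov F(x)}\ge K .
\end{equation}

\subsection{Upper bound}

Fix $\epsilon>0$ with $(1+\epsilon)R<1$, and take the level $T$ given by
Property~\ref{many}. A hat will mean that a quantity is computed from the
truncated service times $\wh\sigma_v=\min(\sigma_v,T)$. Clearly
$\wh S_\pi\le S_\pi$ and $\wh Q_v\le Q_v$.

If $Z>x$, then there are a path $\pi$ and a set $B\subseteq\pi$ such that
\begin{equation}\label{piB}
S_\pi>x\qquad\text{and}\qquad\{v\in\pi:\ \sigma_v>T\}=B .
\end{equation}

{\bf Case $|B|\le1$.} Choose $v\in\pi$ with $B\subseteq\{v\}$. Truncation
does not change the other service times on $\pi$, so
$\sigma_v+\wh Q_v\ge S_\pi>x$. Thus all the events \eqref{piB} with
$|B|\le1$ are contained in $\bigcup_v\{\sigma_v+\wh Q_v>x\}$.

{\bf Case $|B|\ge2$.} For fixed $\pi$ and $B$, put
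$U=\wh S_\pi-\sum_{v\in B}\wh\sigma_v$. This variable is independent of
$(\sigma_v)_{v\in B}$, and on the event \eqref{piB} we have
$S_\pi=U+\sum_{v\in B}\sigma_v$. By Property~\ref{many}, applied
conditionally on $U$, the probability of \eqref{piB} is at most
$$
\epsilon^{|B|}\,\E\ov F(x-U)\le\epsilon^{|B|}\,\E\ov F(x-\wh S_\pi).
$$

The sum of $\epsilon^{|B|}$ over the non-empty sets $B\subseteq\pi$ is
$(1+\epsilon)^{|\pi|}-1$. The two cases together therefore give
\begin{equation}\label{union}
\Pr(Z>x)\le\sum_v\E\,\ov{G_v}(x-\wh Q_v)
+\sum_\pi\bigl((1+\epsilon)^{|\pi|}-1\bigr)\,\E\ov F(x-\wh S_\pi).
\end{equation}

Divide \eqref{union} by $\ov F(x)$ and let $x\to\infty$. The truncated
service times are bounded, so the functions $\wh R_i(\lambda)$ are finite
and continuous on $(0,\infty)$. As $\wh R_i(\gamma)\le R$, there is
$\delta\in(0,\gamma)$ with $(1+\epsilon)\wh R_i(\gamma\pm\delta)<1$ for
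$i=1,2$. Then \eqref{mom} holds for the truncated system with
$s=1+\epsilon$ and $\lambda=\gamma\pm\delta$. By \eqref{C} and
Property~\ref{potter}, dominated convergence applies to the sums and
expectations in \eqref{union}. Removing the hats only increases the limit,
so
$$
\limsup_{x\to\infty}\frac{\Pr(Z>x)}{\ov F(x)}
\le K+\sum_\pi\bigl((1+\epsilon)^{|\pi|}-1\bigr)\,\E e^{\gamma S_\pi}.
$$
The last series does not involve $T$, is finite by \eqref{mom}, and its
terms decrease to zero as $\epsilon\downarrow0$. Hence its sum tends to
zero. Together with \eqref{low}, this proves \eqref{tail}.

\subsection{The single big jump}

Suppose that $Z>x$ and $\sigma_v>x-h$, but $A_v$ does not occur. Then
$S_\pi>x$ for some path $\pi$ that avoids $v$. The existence of such a path
is an event independent of $\sigma_v$, with probability at most
$\Pr(Z>x)$. Hence
$$
0\le\Pr(Z>x,\ \sigma_v>x-h)-\Pr(A_v)\le C\,\ov F(x-h)\,\Pr(Z>x).
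$$
Now \eqref{one} follows from \eqref{tail} and \eqref{Av}. Over the sites in
\eqref{sum}, these differences add up to
$O\bigl(N(x)\ov F(x-h)\ov F(x)\bigr)=o(\ov F(x))$. Since $N(x)\to\infty$,
the two relations in \eqref{Av} show that the sum of $\Pr(A_v)/\ov F(x)$
over the same sites tends to $K$. This gives \eqref{sum} and completes the
proof. \qed

\section{Appendix}

\subsection{Two properties of distributions from the class $\Sg$}
\label{props}

\begin{property}\label{potter}
If $F\in\Lg$ and $\delta>0$, then there is a constant $C_\delta$ such that,
for all $x\ge0$ and all real $y$,
$$
\frac{\ov F(x-y)}{\ov F(x)}\le C_\delta\,e^{\gamma y+\delta|y|}
\le C_\delta\bigl(e^{(\gamma-\delta)y}+e^{(\gamma+\delta)y}\bigr).
$$
\end{property}

\begin{proof}
Let $f(x)=\gamma x+\ln\ov F(x)$. By \eqref{hx}, there is $x_0>0$ such that
the oscillation of $f$ on any unit interval in $[x_0,\infty)$ is at most
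$\delta$. Also, $f$ is bounded on $[0,x_0]$. So
$f(x-y)-f(x)\le\mathrm{const}+\delta|y|$ whenever $x\ge0$ and $y\le x$,
which is the claim for such $y$. For $y>x$, use $\ov F(x-y)\le1$ and the
case $y=x$, multiplying the constant by $1/\ov F(0)$.
\end{proof}

\begin{property}\label{many}
Let $F\in\Sg$, $C\ge1$ and $\epsilon>0$. There is $T>0$ such that, for any
$k\ge2$ and any independent random variables $\xi_1,\dots,\xi_k$ whose
tails are everywhere at most $C\ov F$,
\begin{equation}\label{k}
\Pr\Bigl(\xi_1+\dots+\xi_k>x,\ \min_{l\le k}\xi_l>T\Bigr)
\le\epsilon^k\,\ov F(x)\qquad\text{for all real }x .
\end{equation}
\end{property}

\begin{proof}
Let $X_1,X_2,\dots$ be i.i.d.\ with distribution $F$ and independent of the
$\xi_l$. Put $\eta=\min(1,\epsilon^2/C^2)$ and
$$
p_k(x,t)=\Pr\Bigl(X_1+\dots+X_k>x,\ \min_{l\le k}X_l>t\Bigr).
$$
For $x\ge2t$, the event $\{X_1+X_2>x\}$ allows at most one of $X_1,X_2$ to
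be less than or equal to $t$. So, by \eqref{S} and bounded convergence, as
$x\to\infty$,
$$
\frac{p_2(x,t)}{\ov F(x)}
=\frac{\Pr(X_1+X_2>x)}{\ov F(x)}
-2\,\E\left[\frac{\ov F(x-X_1)}{\ov F(x)};\,X_1\le t\right]
\to2\,\E\bigl[e^{\gamma X_1};\,X_1>t\bigr].
$$
Choose $t>0$ so that the limit is less than $\eta$, and then $T\ge t$ so
that $p_2(x,t)\le\eta\ov F(x)$ for all $x\ge T$. For any real $x$, with
$x'=\max(x,T)$, we get
$$
p_2(x,T)=p_2(x',T)\le p_2(x',t)\le\eta\,\ov F(x')=\eta\,p_1(x,T).
$$
Conditioning on $X_3,\dots,X_k$ now gives
$p_k(x,T)\le\eta\,p_{k-1}(x,T)$. Hence
$p_k(x,T)\le\eta^{k-1}\ov F(x)\le\eta^{k/2}\ov F(x)$ for $k\ge2$.

Given all the variables except $\xi_l$, the event in \eqref{k} is either
empty or of the form $\{\xi_l>y\}$. So we may replace the $\xi_l$ by the
$X_l$ one at a time, at the cost of a factor $C$ for each. The left-hand
side of \eqref{k} is therefore at most
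$C^kp_k(x,T)\le\epsilon^k\ov F(x)$.
\end{proof}

\subsection{The constant $K$}\label{const}

Let
$$
W=\sup_{m\ge0}\sum_{l=1}^m\bigl(\sigma_{-l}^{(1)}-\tau_{-l}\bigr),\qquad
Y_j=\max_{0\le n\le j}\Bigl(\sum_{l=n}^{j-1}\sigma_{-l}^{(1)}
+\sum_{l=0}^{n}\sigma_{-l}^{(2)}\Bigr),\qquad
Y=Z-\sigma_0^{(2)}.
$$
The paths through $(1,j)$ are those with $n\le j\le m$. Maximising
separately over $m$ and $n$, we see that $Q_{(1,j)}$ is the sum of three
independent terms: a copy of $W$, the variable $Y_j$, and
$-\sum_{l=1}^j\tau_{-l}$. The paths through $(2,j)$ are those with
$j\le n\le m$. So $Q_{(2,j)}$ is the sum of
$\sum_{l=0}^{j-1}\sigma_{-l}^{(2)}-\sum_{l=1}^j\tau_{-l}$ and an independent
copy of $Q_{(2,0)}=Y$. Consequently,
$$
K=c^{(1)}\,\E e^{\gamma W}\sum_{j=0}^\infty\E e^{\gamma Y_j}\,
\phi_\tau(-\gamma)^j+c^{(2)}\,\frac{\E e^{\gamma Y}}{1-R_2}.
$$
This is the constant of \cite{Foss}, where $W$, $Y_j$ and $Y$ are denoted
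by $W_0^{(1)}$, $Y_j^{(1)}$ and $Y_0^{(2)}$.

To bound it, put $a_1=c^{(1)}\phi_{(2)}(\gamma)$ and
$a_2=c^{(2)}\phi_{(1)}(\gamma)$. By \eqref{prod}, $K_{(i,j)}$ lies between
the supremum and the sum of the numbers $a_iR_1^{m-n}R_2^n$ over the paths
through $(i,j)$. For a lower bound, take $m=j$, with $n\in\{0,j\}$ if $i=1$
and $n=j$ if $i=2$. For an upper bound, note that a path has $m-n+1$ sites
at the first queue and $n+1$ at the second. Summing over the sites, we
obtain the bounds of \cite{Foss}:
$$
\frac{a_1}{1-R}+\frac{a_2}{1-R_2}\le K\le
\frac1{(1-R_1)(1-R_2)}\left(\frac{a_1}{1-R_1}+\frac{a_2}{1-R_2}\right).
$$

\subsection{A comment on the range of summation in \eqref{sum}}\label{range}

Suppose that $K>0$, or equivalently that $c=c^{(1)}+c^{(2)}>0$. Denote by
$\Sigma_N(x)$ the double sum in \eqref{sum} with upper limit $N$. The
probability $\Pr(Z>x\mid\sigma_v=s)$ is non-decreasing in $s$, so
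$\Pr(Z>x,\ \sigma_v>y)\ge\Pr(Z>x)\,\ov{G_v}(y)$ for every $y$. Hence, for
$M<N$,
$$
\Sigma_N(x)\ge\Sigma_M(x)+(N-M)\,\Pr(Z>x)\sum_{i=1}^2\ov{G^{(i)}}(x-h(x)).
$$
The coefficient of $N-M$ is positive, so $\Sigma_\infty(x)=\infty$ for
every $x$.

If $N(x)\ov F(x-h(x))\ge\theta>0$ along some sequence $x\to\infty$, apply
\eqref{tail} and \eqref{one} to the last inequality and then let
$M\to\infty$. This gives
$\liminf\Sigma_{N(x)}(x)/\ov F(x)\ge K(1+c\theta)>K$ along that sequence.
If instead $N(x)$ stays bounded along some sequence $x\to\infty$, then
\eqref{one} gives $\limsup\Sigma_{N(x)}(x)/\ov F(x)<K$ along it, because
infinitely many $K_v$ are positive. Thus both conditions on $N(x)$ in
Theorem~\ref{th} are necessary.

\end{document}
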